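\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dimloc}{\dim_{\mathrm{loc}}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Universality and Undecidability]{Universality and Undecidability in the Multifractal Analysis of Self-similar Measures of Finite Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A80, 28A78, 03D35}

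\begin{abstract}
We study self-similar measures in $\R$ generated by maps $x\mapsto(x+d)/N$, with $N$ and $d$ integers.
We show that such a measure can have a concave multifractal spectrum and still fail the multifractal formalism, even at exponents where its $L^q$-spectrum is real analytic.
This answers a question of Rutar.
More generally, among spectra with maximum one, we determine all limits of pairs (multifractal spectrum, conjugate of the $L^q$-spectrum) under the weak separation condition.
The only relations between the two functions are the trivial inequality and the equality of their increasing parts.
Finally, we exhibit a single iterated function system, whose attractor is an interval, for which no algorithm can decide from the rational probabilities whether the multifractal formalism holds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\mu$ be a compactly supported Borel probability measure on $\R$.
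Its \emph{local dimension} at a point $x$ of its support is
\[
\dimloc(\mu,x)=\lim_{r\to0}\frac{\log\mu(B(x,r))}{\log r},
\]
provided that this limit exists.
Write $E_\mu(\alpha)$ for the set of points of local dimension $\alpha$.
The \emph{multifractal spectrum} of $\mu$ is $f_\mu(\alpha)=\dim_HE_\mu(\alpha)$, where $\dim_H\emptyset=-\infty$.

A coarser description of $\mu$ is provided by the \emph{$L^q$-spectrum}
\[
\tau_\mu(q)=\liminf_{r\to0}\frac{\log\sup\sum_i\mu(B(x_i,r))^q}{\log r},
\]
in which the supremum runs over packings by closed balls of radius $r$ centred in $\supp\mu$.
Its concave conjugate $\tau_\mu^*(\alpha)=\inf_q(\alpha q-\tau_\mu(q))$ always bounds $f_\mu(\alpha)$ from above \cite[Thm.~4.1]{LN}.
One says that the \emph{multifractal formalism} holds when $f_\mu=\tau_\mu^*$.

We are concerned with \emph{self-similar measures}.
These are the solutions of $\mu=\sum_ip_i\cdot S_i\mu$, where $(S_i)$ is an iterated function system (IFS) of contracting similarities and $(p_i)$ is a positive probability vector.
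The local dimension at $\mu$-typical points is now known for every such measure on the line \cite{KK,OAI}.
The full spectrum is much less well understood, and a central problem is to decide for which overlapping self-similar measures the formalism holds.
In this paper we show that, already for the simplest kind of overlaps, there is no criterion in terms of concavity of $f_\mu$ and no algorithmic criterion at all.

\subsection{Weak separation, finite type, and earlier work}
The theory is most complete under the \emph{weak separation condition} of Lau and Ngai \cite{LN}, and especially under the stronger \emph{finite type condition} of Ngai and Wang \cite{NW}.
Feng and Lau \cite{FL} (see also \cite[Thm.~1.3]{Fen12}) proved that weak separation implies
\begin{equation}\label{e:FL}
f_\mu(\alpha)=\tau_\mu^*(\alpha)\qquad\text{for all }\alpha\le\tau_\mu'(0+),
\end{equation}
that is, on the increasing part of $\tau_\mu^*$.
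See \cite{BF} for extensions beyond weak separation.

On the decreasing part the formalism can fail.
Hu and Lau \cite{HL} found an isolated local dimension, Testud \cite{Tes} found spectra made of several concave arcs, and K.~G.~Hare \cite{Har} constructed further examples with non-concave spectra.
Since $\tau_\mu^*$ is concave, these failures can be detected from $f_\mu$ alone.

Building on work of Feng \cite{Fen09} and of Hare, Hare and Shen \cite{HHS}, Rutar \cite{Rut} explained this pattern.
Under a finite type condition and three technical hypotheses (irreducibility, decomposability and non-degeneracy), he showed that $\tau_\mu=\min_i\tau_i$ and $f_\mu=\max_i\tau_i^*$ for finitely many concave functions $\tau_i$.
He deduced that the formalism holds if and only if $f_\mu$ is concave, and that it holds at $\tau_\mu'(q)$ whenever this derivative exists.
He then asked whether the hypotheses are automatic under weak separation, and whether concavity of $f_\mu$ implies the formalism for every self-similar measure \cite[\S1.2]{Rut}.

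\subsection{Main results and outline of the paper}
Call an IFS \emph{integral} if it consists of the maps $x\mapsto(x+d)/N$ for $d\in D$, where $N\ge2$ is an integer and $D\subset\Z$ is finite.
Two compositions of length $n$ differ by a translation in $N^{-n}\Z$, so an integral IFS is of finite type.
A self-similar measure is \emph{integral} if it comes from an integral IFS with rational probabilities.

\subsubsection{Concavity does not imply the formalism}
\begin{itheorem}\label{t:A}\leavevmode
\begin{enumerate}
\item For every $q_0<0$ there is an integral self-similar measure $\mu$ with the following properties.
The function $f_\mu$ is concave, and is finite precisely where $\tau_\mu^*$ is finite.
The function $\tau_\mu$ is real analytic and strictly concave on $(-\infty,q_0)$, and
\[
0\le f_\mu(\tau_\mu'(q))<\tau_\mu^*(\tau_\mu'(q))\qquad\text{for every }q<q_0.
\]
\item There is an integral self-similar measure $\mu$ whose support is an interval, such that $f_\mu$ is concave and $f_\mu\ne\tau_\mu^*$.
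\end{enumerate}
\end{itheorem}
Thus both of Rutar's questions have negative answers.
A gap between two concave spectra was known for non-conformal systems \cite{JR}.
Here it is produced by exact overlaps alone.

\subsubsection{Universality}
Our second result shows that, up to approximation, the two spectra satisfy no relations other than $f_\mu\le\tau_\mu^*$ and \eqref{e:FL}.
For a function $f:\R\to[0,1]\cup\{-\infty\}$, write
\[
\Gamma(f)=\{(\alpha,d):0\le d\le f(\alpha)\}.
\]
Call $f$ a \emph{profile} if $\Gamma(f)$ is non-empty and compact.
Write $f_n\to f$ if $\Gamma(f_n)\to\Gamma(f)$ in the Hausdorff distance.
A profile $g$ is \emph{admissible} if it is concave, has maximum $1$, and satisfies $g(\alpha)\le\alpha$ for all $\alpha$, with equality for some $\alpha$.
For $g=\tau^*$, the last two conditions say that $\tau(0)=-1$ and $\tau(1)=0$.

\begin{itheorem}\label{t:B}
Let $f$ be a profile, let $g$ be an admissible profile, and let $\alpha_0$ be the smallest number with $g(\alpha_0)=1$.
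The following are equivalent.
\begin{enumerate}
\item $f\le g$ everywhere, and $f=g$ on $(-\infty,\alpha_0]$.
\item There are integral self-similar measures $\mu_n$ with $f_{\mu_n}\to f$ and $\tau_{\mu_n}^*\to g$.
\item There are self-similar measures $\mu_n$ on $\R$ satisfying the weak separation condition, with $f_{\mu_n}\to f$ and $\tau_{\mu_n}^*\to g$.
\end{enumerate}
If these conditions hold and $f$ is concave, then in (ii) every $f_{\mu_n}$ can be taken to be concave.
\end{itheorem}
The inverse problem for arbitrary measures, with no self-similarity, was studied by Barral \cite{Bar}.

\subsubsection{Undecidability}
An integral self-similar measure is specified by finitely many integers, and the masses of $N$-adic intervals are given by products of explicit matrices.
One might therefore hope that the validity of the formalism could at least be determined by a finite computation.

\begin{itheorem}\label{t:C}
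There is an integral IFS, whose attractor is an interval, for which the following problem is undecidable: given a rational probability vector, does the associated self-similar measure satisfy the multifractal formalism?
For this IFS it is also undecidable whether $f_\mu$ is concave.

There is a second integral IFS for which the validity of the formalism is undecidable even under the promise that $f_\mu$ is concave.
\end{itheorem}
In both cases we show that the set of probability vectors for which the formalism holds is not recursively enumerable.

\subsubsection{The method}
The mass of an $N$-adic interval is comparable to the norm of a vector which evolves by matrix multiplication.
We arrange for some coordinates of this vector to decay quickly while one other coordinate, the \emph{shadow}, stays large.
The small coordinates then have no effect on local dimensions.
However, there is a digit which deletes the shadow, and it produces intervals of very small mass, which are counted by $\tau_\mu$.
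The same digit makes the vector constant, and from then on a \emph{guard} coordinate prevents the phenomenon from recurring.
So these light intervals appear at every scale, but each point experiences such a collapse at most once.

After some preliminaries in Section~\ref{s:pre}, we compute $f_\mu$ for a class of systems which we call padded (Section~\ref{s:pad}).
In Section~\ref{s:con} we construct padded systems with prescribed transition matrices and implement the mechanism above.
The three theorems are proved in Section~\ref{s:app}.

\subsubsection{Questions}
Two natural problems are not settled here.
\begin{enumerate}
\item Theorem~\ref{t:B} describes limits. Which pairs $(f_\mu,\tau_\mu^*)$ are attained exactly by measures of finite type?
\item Our examples use unequal probabilities. Is the multifractal formalism decidable for integral systems with equal probabilities?
\end{enumerate}

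\subsection{Notation}
Vectors are rows unless stated otherwise, and inequalities between vectors are coordinatewise.
We write $e_i$ for the standard basis vectors, $\one$ for the vector of ones, and $J$ for the square matrix of ones.
For a non-negative vector or matrix, $\norm{\cdot}$ is the sum of the entries.
Given matrices $A_a$ and a word $w=a_1\cdots a_n$, we put $|w|=n$ and $A_w=A_{a_1}\cdots A_{a_n}$.
The first $n$ letters of an infinite word $\omega$ form the word $\omega|n$.
We write $a\asymp b$ if $a/b$ is bounded above and below by positive constants.

\section{Preliminaries}\label{s:pre}
\subsection{Concave functions}\label{ss:conc}
Let $\mathcal C$ be the class of concave functions $\sigma:\R\to\R$ such that $\sigma(q)/q$ has finite limits as $q\to\pm\infty$, and $\sigma(sq)\ge s\sigma(q)$ for all $q\in\R$ and $s\ge1$.
The $L^q$-spectrum of a self-similar measure belongs to $\mathcal C$.
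Indeed, balls of radius $r$ centred in the support have mass at least a fixed power of $r$, and $\sum m_i^{sq}\le(\sum m_i^q)^s$.

If $\sigma\in\mathcal C$ and $\alpha$ is a supergradient of $\sigma$ at $q$, then $2\sigma(q)\le\sigma(2q)\le\sigma(q)+\alpha q$, so $\sigma^*(\alpha)\ge0$.
It follows that $\sigma^*$ is finite precisely on the closed interval between the two limits of $\sigma(q)/q$, and that it is continuous and non-negative there.
We also have $\sigma^{**}=\sigma$.
The support function of the compact convex set $\Gamma(\sigma^*)$ in the direction $(-q,1)$ is $-\sigma(q)$.
Hence, for $\sigma_n,\sigma\in\mathcal C$,
\begin{equation}\label{e:conv}
\sup_{q}\frac{|\sigma_n(q)-\sigma(q)|}{1+|q|}\to0\quad\Longrightarrow\quad\Gamma(\sigma_n^*)\to\Gamma(\sigma^*).
\end{equation}

\subsection{Transition matrices}
We use the standard matrix description of these measures; compare \cite{Fen09,Rut}.
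Fix integers $N>L\ge2$ and weights $c_d\ge0$ for $d\in\Z$.
Assume that $c_d$ vanishes outside $[0,(N-1)L]$ and is positive at both endpoints of this interval.
Let $Z=\sum_dc_d$, and let $\mu$ be the self-similar measure in which the map $x\mapsto(x+d)/N$ has probability $c_d/Z$.
Then $\mu$ is non-atomic and $K=\supp\mu\subseteq[0,L]$.

For each \emph{digit} $a\in\{0,\dots,N-1\}$, define the \emph{transition matrix}
\[
A_a(i,j)=c_{Ni+a-j},\qquad 0\le i,j<L.
\]
For a word $w=a_1\cdots a_n$ put $\phi_w(y)=\sum_ka_kN^{-k}+N^{-n}y$.
We call $I(i,w)=i+\phi_w([0,1])$ a \emph{cell} of level $n$.
For a Borel set $E\subseteq[0,1]$, let $m(E)$ be the column vector $(\mu(j+E))_{0\le j<L}$.
Self-similarity gives $m(\phi_aE)=Z^{-1}A_am(E)$, and therefore
\begin{equation}\label{e:mass}
\mu(i+\phi_wE)=Z^{-|w|}e_iA_w\,m(E).
\end{equation}

A \emph{coding} of $x$ is a pair $(i,\omega)$ such that, for every $n$, the cell $I(i,\omega|n)$ contains $x$ and has positive mass.
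Every $x\in K$ has a coding.
If the $n$th digit of $\omega$ is neither $0$ nor $N-1$, then
\begin{equation}\label{e:ball}
I(i,\omega|n)\subseteq B(x,N^{-n})\subseteq I(i,\omega|n-1).
\end{equation}
The first inclusion holds for every $n$.

A digit $a$ is \emph{positive} if all entries of $A_a$ are positive, and \emph{non-positive} otherwise.
The digits $0$ and $N-1$ are always non-positive.

\section{Padded systems and their spectra}\label{s:pad}
\begin{definition}
The weights $(c_d)$ are \emph{padded} if no $A_a$ has a zero column and there is an integer $B$ such that:
\begin{enumerate}
\item there are at most $B$ non-positive digits, and their matrices have entries at most $2$ and column sums at least $1$;
\item more than $B$ digits have matrix $J/L$, and more than $B$ digits have matrix $2J$.
\end{enumerate}
\end{definition}
Throughout this section the weights are padded, and $a_*$ is a fixed digit with matrix $2J$.
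By \eqref{e:mass} with $w=a_*$, the vector $m([0,1])$ is strictly positive.
Hence
\begin{equation}\label{e:cell}
\mu(I(i,w))\asymp Z^{-|w|}\norm{e_iA_w}.
\end{equation}
Put
\[
\alpha_+=\log_NZ,\qquad\alpha_-=\log_N(Z/2L).
\]
We will repeatedly use the following observation: if $u\ge c\one$ and $A$ has column sums at least $1$, then $uA\ge c\one$.

\subsection{The $L^q$-spectrum}
Define
\[
\Lambda_\mu(q)=\limsup_{n\to\infty}\Bigl(\sum_{\substack{i,\ |w|=n\\e_iA_w\ne0}}\norm{e_iA_w}^q\Bigr)^{1/n},
\qquad
\Lambda(q)=\lim_{n\to\infty}\Bigl(\sum_{|w|=n}\norm{A_w}^q\Bigr)^{1/n}.
\]
No $A_w$ vanishes, and the second limit exists because the sums are submultiplicative for $q\ge0$ and supermultiplicative for $q\le0$.
Set
\[
\sigma(q)=q\alpha_+-\log_N\Lambda(q).
\]
Then $\sigma\in\mathcal C$.
Let $\nu$ be the measure on $[0,1]$ given by $\nu(E)=\sum_j\mu(j+E)$.

\begin{lemma}\label{l:lq}
For all $q\in\R$ we have $\tau_\mu(q)=q\alpha_+-\log_N\Lambda_\mu(q)$ and $\tau_\nu(q)=\sigma(q)$.
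Moreover $\Lambda_\mu(q)\ge\Lambda(q)$, with equality for $q\ge0$, and
\begin{equation}\label{e:many}
\Lambda(q)\ge(B+1)\max\{1,(2L)^q\}.
\end{equation}
\end{lemma}
\begin{proof}
For $q\ge0$ it is standard that packings may be replaced by cells.
Let $q<0$.
A ball of radius at least $N^{-n}$ centred in $K$ contains a cell of level $n$ with positive mass.
Conversely, if a cell $I(i,w)$ of level $n$ has positive mass, then so does $I(i,wa_*)$.
Thus the interior of $I(i,w)$ contains a ball of radius $N^{-n-1}/2$ centred in $K$.
So cells of positive mass may again be used in place of packings, and \eqref{e:cell} gives the formula for $\tau_\mu$.
The same argument applies to $\nu$, since $\nu(\phi_w[0,1])\asymp Z^{-|w|}\norm{A_w}$.

The comparison of $\Lambda_\mu$ with $\Lambda$ follows from $\norm{e_0A_{a_*w}}=2\norm{A_w}$ and $\norm{e_iA_w}\le\norm{A_w}$.
To obtain \eqref{e:many}, restrict the sum to words in the digits with matrix $J/L$, or in those with matrix $2J$.
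\end{proof}

\subsection{The multifractal spectrum}
Let $X$ be the set of points of $K$ having a coding with only finitely many positive digits.
This set contains all $N$-adic rationals in $K$, and
\begin{equation}\label{e:X}
\dim_HX\le\log_NB.
\end{equation}
The lower bound below is a concatenation argument of the kind used in \cite{Fen09,FL,Rut}.
It is particularly simple here because $A_{a_*}$ has rank one.

\begin{theorem}\label{t:pad}
For padded weights, $\sigma^*\ge\log_N(B+1)$ on $[\alpha_-,\alpha_+]$, and
\[
f_\mu(\alpha)=
\begin{cases}
\sigma^*(\alpha)&\text{if }\alpha\le\alpha_+,\\
\max\{\sigma^*(\alpha),\dim_H(E_\mu(\alpha)\cap X)\}&\text{if }\alpha>\alpha_+.
\end{cases}
\]
A point having a coding with $\inf_n\norm{e_iA_{\omega|n}}>0$ does not belong to $E_\mu(\alpha)$ for any $\alpha>\alpha_+$.
\end{theorem}
\begin{proof}
The first assertion holds at $\alpha_\pm$ by \eqref{e:many}, and in between by concavity.
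The last assertion follows from \eqref{e:cell} and the first inclusion in \eqref{e:ball}.

\emph{Upper bound.}
Let $x\in K\setminus X$.
Then $x$ lies in the interior of a cell $I(i,w)$ of positive mass whose last digit is positive.
The vector $e_iA_w$ is strictly positive.
By \eqref{e:mass}, the restriction of $\mu$ to this cell is therefore comparable to a similar copy of $\nu$.
There are countably many cells, so
\[
\dim_H(E_\mu(\alpha)\setminus X)\le f_\nu(\alpha)\le\tau_\nu^*(\alpha)=\sigma^*(\alpha).
\]

Now let $x\in X$.
The word of a cell adjacent to $I(i,w)$ is obtained from $w$ by changing at most one digit and exchanging $0$ with $N-1$ in a terminal block.
So the words of the level $n$ cells covering $B(x,N^{-n})$ contain a bounded number of positive digits.
Each non-positive digit multiplies the norm by at most $2L$.
Hence $\mu(B(x,N^{-n}))\le C_x(2L/Z)^n$, and $E_\mu(\alpha)\cap X=\emptyset$ for $\alpha<\alpha_-$.
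For $\alpha\in[\alpha_-,\alpha_+]$ we have $\dim_HX<\sigma^*(\alpha)$ by \eqref{e:X}.
This proves the upper bound.

\emph{Lower bound.}
It remains to show that $f_\mu(\alpha)\ge\sigma^*(\alpha)$ when $\sigma^*(\alpha)$ is finite.
For $|w|=n$ put $\lambda(w)=\alpha_+-\frac1n\log_N\norm{A_w}$.
We claim that there are probability vectors $P_n$ on the words of length $n$ with
\begin{equation}\label{e:Pn}
\sum_wP_n(w)\lambda(w)\to\alpha,\qquad-\frac1n\sum_wP_n(w)\log_NP_n(w)\to\sigma^*(\alpha).
\end{equation}

Suppose first that $\alpha$ is interior to the domain of $\sigma^*$.
The smooth concave functions
\[
\sigma_n(q)=q\alpha_+-\frac1n\log_N\sum_{|w|=n}\norm{A_w}^q
\]
converge to $\sigma$ locally uniformly, and $\alpha q-\sigma(q)\to\infty$ as $|q|\to\infty$.
So for large $n$ the function $\alpha q-\sigma_n(q)$ attains its minimum at some $q_n$, and these minima tend to $\sigma^*(\alpha)$.
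Take $P_n(w)$ proportional to $\norm{A_w}^{q_n}$.
The two expressions in \eqref{e:Pn} then equal $\sigma_n'(q_n)=\alpha$ and $\alpha q_n-\sigma_n(q_n)$, respectively.
The domain of $\sigma^*$ is a non-degenerate interval on which $\sigma^*$ is continuous, so the endpoint cases follow by a diagonal argument.

Choose independent random words $w_j$ with laws $P_j$.
Let $x\in[0,1]$ have base $N$ expansion $a_*w_1a_*w_2a_*\cdots$, and let $P$ be the law of $x$.
Write $W_k=a_*w_1\cdots a_*w_ka_*$ and $n_k=|W_k|$, so that $n_k\sim k^2/2$.
Since $\one AJ=\norm{A}\one$ for every non-negative matrix $A$,
\[
e_0A_{W_k}=2^{k+1}\prod_{j\le k}\norm{A_{w_j}}\cdot\one,
\qquad
P(I(0,W_k))=\prod_{j\le k}P_j(w_j).
\]
The variables $\log\norm{A_{w_j}}$ and $\log P_j(w_j)$ have variance $O(j^2)$, the latter because $P_j$ has at most $N^j$ atoms.
Kolmogorov's strong law and \eqref{e:Pn} show that, almost surely,
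\[
-\frac{\log_N\mu(I(0,W_k))}{n_k}\to\alpha,\qquad-\frac{\log_NP(I(0,W_k))}{n_k}\to\sigma^*(\alpha).
\]
Deleting the last digit of $W_k$ changes both masses by a bounded factor.
As $n_{k+1}/n_k\to1$, it follows from \eqref{e:ball} that $\dimloc(\mu,x)=\alpha$ and $\dimloc(P,x)=\sigma^*(\alpha)$ for $P$-almost every $x$.
The mass distribution principle completes the proof.
\end{proof}

\section{A construction with prescribed transition matrices}\label{s:con}
\subsection{Realizing a list of matrices}
The transition matrices cannot be chosen independently of each other, since $A_a$ and $A_{a+1}$ share all but one of their columns.
The next lemma controls the unwanted matrices which this creates.

\begin{lemma}\label{l:real}
Let $G_1,\dots,G_k$ be non-negative $L\times L$ matrices, where $L\ge2$ and $k\ge0$.
Suppose that each of them either is strictly positive, or has entries at most $2$ and column sums at least $1$.
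Let $N\ge6L(k+2)$ be divisible by $3$.
Then there are padded weights, with $B=2L(k+1)$, and distinct digits $a_1,\dots,a_k\notin\{0,N-1\}$ such that:
\begin{enumerate}
\item $A_{a_b}=G_b$ for $1\le b\le k$.
\item Every other digit either has matrix $J/L$ or is a \emph{filler}, meaning that the first or last column of its matrix consists entirely of $2$s.
\item Every column of every $A_a$ either has sum in $[1,2L]$ or is a column of some $G_b$. Each $G_b$ contributes columns in this way to at most $2L-1$ digits.
\end{enumerate}
The weights are rational if the $G_b$ are rational.
For given $N$, the set $\{d:c_d>0\}$ depends only on the positions of the zero entries of the $G_b$.
\end{lemma}
\begin{proof}
Put $a_b=2Lb+L-1$, and consider the \emph{windows} of residues
\[
W_0=[N/3,2N/3-1],\qquad W_b=[a_b-L+1,a_b]\quad(1\le b\le k).
\]
At least $L$ integers lie between any two windows.
For $0\le i,j<L$ set
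\[
c_{Ni+a_b-j}=G_b(i,j),\qquad c_{Ni+r}=1/L\quad(r\in W_0).
\]
Set $c_d=2$ for all other $d\in[0,(N-1)L]$.
Then (i) holds.

Suppose that $L-1\le a\le N-L$.
The columns of $A_a$ correspond to the residues $a,a-1,\dots,a-L+1$.
This range meets at most one window.
If it is not contained in a window, then one of its endpoints lies outside all windows, and $a$ is a filler.

If $a<L-1$, all entries of $A_a$ equal $2$, except for zeros in positions $(0,j)$ with $j>a$.
If $a>N-L$, all entries equal $2$, except for zeros in positions $(L-1,j)$ with $j<a-N+L$.
These $2L-2$ digits are therefore fillers too.
This proves (ii) and (iii).

Any other non-positive digit has a range meeting the window of some $G_b$ which is not strictly positive.
So there are at most $2L-2+(2L-1)k\le B$ non-positive digits, and their entries and column sums satisfy the required bounds.
Finally, $N/3-L+1>B$ digits have their range inside $W_0$.
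The $N/3-2L+2>B$ digits in $[2N/3+L-1,N-L]$ have matrix $2J$.
\end{proof}

\subsection{Hidden and visible spectra}\label{ss:hid}
Fix the following data:
\begin{itemize}
\item $m\times m$ matrices $Q_1,\dots,Q_r$, where $m,r\ge1$, with entries in $[0,1]$ and no zero rows;
\item an integer $p\ge0$ and, for each $2\le j\le p+1$, a number $s_j\in(0,1]$ and an integer $k_j\ge1$;
\item a finite, possibly empty, list of strictly positive $L\times L$ matrices, where $L=m+p+2$.
\end{itemize}
We refer to the indices $0,\dots,L-1$ as \emph{states}.
State $0$ is the \emph{guard} and state $1$ is the \emph{shadow}.
The states $2,\dots,p+1$ are \emph{visible}, and the last $m$ states are \emph{hidden}.

Define matrices $M_b$, $R$ and $V_j$ as follows.
In each case, every row which is not specified equals $\one$.
\begin{itemize}
\item In $M_b$, the shadow row is $e_1$. The hidden rows have entry $1$ in the shadow column, the block $Q_b$ in the hidden columns, and zeros elsewhere.
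\item In $R$, the shadow row is zero.
\item In $V_j$, row $j$ is $s_je_j$.
\end{itemize}
For example, if $p=0$ and $Q_b=(\varepsilon)$, then
\[
M_b=\begin{pmatrix}1&1&1\\0&1&0\\0&1&\varepsilon\end{pmatrix},\qquad
R=\begin{pmatrix}1&1&1\\0&0&0\\1&1&1\end{pmatrix}.
\]
The guard row makes all column sums at least $1$.
Apply Lemma~\ref{l:real} to the list consisting of $M_1,\dots,M_r$, the matrix $R$, $k_j$ copies of each $V_j$, and the given positive matrices.
Let $\mu$ be the resulting measure.

For a word $w$ in $\{1,\dots,r\}$, put $\gamma(w)=\min_i\norm{e_iQ_w}$.
This quantity is positive and supermultiplicative, so for $q<0$ we may define
\[
\Lambda_Q(q)=\lim_{n\to\infty}\Bigl(\sum_{|w|=n}\gamma(w)^q\Bigr)^{1/n}.
\]
The point of the next theorem is that $\Lambda_Q$ appears in the first formula and has no counterpart in the second.

\begin{theorem}\label{t:hid}
For $q<0$ and $\alpha\in\R$,
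\begin{align}
\Lambda_\mu(q)&=\max\bigl(\{\Lambda(q),\Lambda_Q(q)\}\cup\{k_js_j^q:2\le j\le p+1\}\bigr),\label{e:hid1}\\
f_\mu(\alpha)&=\max\bigl(\{\sigma^*(\alpha)\}\cup\{\log_Nk_j:\log_N(Z/s_j)=\alpha\}\bigr).\label{e:hid2}
\end{align}
In particular, $f_\mu=\sigma^*$ when $p=0$.
\end{theorem}
\begin{proof}
Call a digit \emph{terminal} if it is positive, or if it is one of the digits assigned to $R$ or to some $V_j$.
The remaining digits are those assigned to the $M_b$, together with the non-positive fillers.
There are at most $B$ of them, and their matrices have row sums at least $1$.
For a non-negative vector $u$, write $|u|=\norm u-u(1)$ for its mass outside the shadow.
The definitions give
\begin{equation}\label{e:rules}
uR=|u|\one,\qquad uV_j\ge(\norm u-u(j))\one,\qquad|uM_w|\ge\min\{1,\gamma(w)\}\,|u|.
\end{equation}
For the last inequality, treat each state separately.
Mass on the guard or on a visible state passes to the guard, and the guard coordinate never decreases.
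Mass on the hidden states evolves by $Q_w$.

Consider a pair $(i,w)$ with $e_iA_w\ne0$.
If $i$ is visible, let $w^0$ be the longest prefix of $w$ made of digits assigned to $V_i$, and put $\rho=s_i^{|w^0|}$.
Otherwise let $w^0$ be empty and put $\rho=1$.
In both cases $e_iA_{w^0}=\rho e_i$.
If no terminal digit occurs after $w^0$, then
\begin{equation}\label{e:case1}
\norm{e_iA_w}\ge\rho.
\end{equation}

Otherwise write $w=w^0w^1w^2aw^3$.
Here $a$ is the first terminal digit after $w^0$, and $w^2$ is the longest run of $M$-digits immediately preceding $a$.
We regard $w^2$ also as a word in $\{1,\dots,r\}$.
We claim that there is a constant $c>0$, independent of $(i,w)$, such that
\begin{equation}\label{e:case2}
e_iA_{w^0w^1w^2a}\ge c\rho\min\{1,\gamma(w^2)\}\,\one.
\end{equation}
Put $u'=e_iA_{w^1}$ and $u=u'M_{w^2}$.
Both vectors have norm at least $1$.
If $w^1$ is non-empty, it ends with a filler, so $u'(0)\ge2$ or $u'(L-1)\ge2$.
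There are three cases.
\begin{itemize}
\item If $a$ is positive, the claim follows from $\norm u\ge1$.
\item Suppose that $A_a=V_j$.
If $w^2$ is non-empty, then $u(1)\ge1$.
If $w^2$ is empty and $w^1$ is not, then $u(0)\ge2$ or $u(L-1)\ge2$.
If both are empty, then $u=e_i$ with $i\ne j$.
Thus $\norm u-u(j)\ge1$, and \eqref{e:rules} applies.
\item Suppose that $A_a=R$.
If $i=1$ and $w^1$ is empty, then $u=e_1$ and $uR=0$, which we have excluded.
In all other cases $|u'|\ge1$, and \eqref{e:rules} applies again.
\end{itemize}
This proves \eqref{e:case2}.

For $q<0$ we deduce that
\[
\norm{e_iA_w}^q\le c^q\rho^q\bigl(1+\gamma(w^2)^q\bigr)\norm{A_{w^3}}^q.
\]
There are $O(n^3)$ choices for the lengths of the four subwords of a word of length $n$.
For fixed lengths, sum over each subword separately.
The four sums have exponential growth rates at most
\[
\max\bigl(\{1\}\cup\{k_js_j^q\}_j\bigr),\qquad B,\qquad\max\{B,\Lambda_Q(q)\},\qquad\Lambda(q).
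\]
The words covered by \eqref{e:case1} involve only the first two rates.
Since $B<\Lambda(q)$ by \eqref{e:many}, we obtain the upper bound in \eqref{e:hid1}.

For the lower bound, Lemma~\ref{l:lq} gives $\Lambda_\mu\ge\Lambda$.
The identity $e_jV_j^n=s_j^ne_j$ gives $\Lambda_\mu(q)\ge k_js_j^q$.
For each word $w$ in $\{1,\dots,r\}$ there is a hidden state $i$ with $e_iM_wR=\gamma(w)\one$, and this gives $\Lambda_\mu\ge\Lambda_Q$.

To prove \eqref{e:hid2}, let $C_j$ be the set of points with a coding $(j,\omega)$ in which every digit is assigned to $V_j$.
Then $\dim_HC_j=\log_Nk_j$.
By \eqref{e:ball} and \eqref{e:cell}, $\mu$ has local dimension $\log_N(Z/s_j)$ at every point of $C_j$.

Now take $x\in X\setminus\bigcup_jC_j$, with a coding $(i,\omega)$ containing finitely many positive digits.
The initial run $w^0$ of $\omega$ is finite.
If no terminal digit follows it, then the norms $\norm{e_iA_{\omega|n}}$ are bounded below by \eqref{e:case1}.
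Otherwise \eqref{e:case2} shows that $e_iA_{\omega|n}$ is strictly positive for some $n$, and hence for all larger $n$.
All sufficiently late digits have column sums at least $1$, so the norms are again bounded below.
Theorem~\ref{t:pad} now gives \eqref{e:hid2}.
\end{proof}

\section{Applications and examples}\label{s:app}
We will use the following consequence of $\sigma^{**}=\sigma$ and Lemma~\ref{l:lq}: if $f_\mu=\sigma^*$, then the multifractal formalism holds if and only if $\Lambda_\mu=\Lambda$.

\subsection{Concave spectra which fail the formalism}
\begin{proof}[Proof of Theorem~\ref{t:A}(i)]
Let $N=180$, and choose a rational $\varepsilon\in(0,1/2)$ with $(2\varepsilon)^{q_0}\ge N$.
In Section~\ref{ss:hid} take $m=1$, $p=0$ and $r=6$, with
\[
Q_1=\dots=Q_5=(\varepsilon),\qquad Q_6=(2\varepsilon),
\]
and take the single positive matrix $(\varepsilon/3)J$.
Then $L=3$ and the list has eight matrices, so this value of $N$ is allowed.
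By Theorem~\ref{t:hid}, $f_\mu=\sigma^*$ is concave.

The norm $\norm{A_w}$ is at least the product of the smallest column sums of its factors.
By Lemma~\ref{l:real}(iii), the smallest column sum is at least $1$, except for at most five digits where it equals $\varepsilon$.
Hence, for $q<q_0$,
\[
\varepsilon^q\le\Lambda(q)\le N+5\varepsilon^q<(2\varepsilon)^q+5\varepsilon^q=\Lambda_Q(q).
\]
The first inequality comes from the powers of $(\varepsilon/3)J$.
Therefore
\[
\tau_\mu(q)=q\log_N(Z/\varepsilon)-\log_N(5+2^q)<\sigma(q)\qquad(q<q_0),
\]
and $\tau_\mu$ is analytic and strictly concave in this range.

The same inequalities show that $\sigma(q)/q$ and $\tau_\mu(q)/q$ have the same limit at $-\infty$.
The two functions agree for $q\ge0$.
So, by Section~\ref{ss:conc}, $f_\mu$ and $\tau_\mu^*$ are finite on the same interval.
Finally, for $q<q_0$ and $\alpha=\tau_\mu'(q)$,
\[
0\le f_\mu(\alpha)\le\alpha q-\sigma(q)<\alpha q-\tau_\mu(q)=\tau_\mu^*(\alpha).\qedhere
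\]
\end{proof}

The zero row of $R$ creates gaps in the support.
For an example without gaps, we hide small masses on one side of a single point.

\begin{proof}[Proof of Theorem~\ref{t:A}(ii)]
Start with the weights in the proof of Lemma~\ref{l:real} for $L=4$, $k=0$ and $N=48$.
Change four of them by setting
\[
c_{92}=c_{93}=c_{95}=0,\qquad c_{94}=\tfrac12.
\]
The non-positive digits are now $0,1,2,44,45,46,47$.
The following table lists all rows of their matrices which differ from $(2,2,2,2)$.
\[
\begin{array}{c|cc}
a&\text{row }0&\text{row }2\\\hline
0&(2,0,0,0)&(2,0,\frac12,0)\\
1&(2,2,0,0)&(2,2,0,\frac12)\\
2&(2,2,2,0)&(2,2,2,0)
\end{array}
\qquad
\begin{array}{c|cc}
a&\text{row }1&\text{row }3\\\hline
44&(0,2,2,2)&\\
45&(0,0,2,2)&(0,2,2,2)\\
46&(\frac12,0,0,2)&(0,0,2,2)\\
47&(0,\frac12,0,0)&(0,0,0,2)
\end{array}
\]
The digits $3,\dots,15$ have matrix $2J$, and the digits $19,\dots,31$ have matrix $J/4$.
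All column sums of all $A_a$ are at least $1$.
So the weights are padded with $B=8$.
No matrix has a zero row, so $K=[0,4]$.

We show that $u_n=e_iA_{\omega|n}$ has norm bounded below for every coding $(i,\omega)$ other than $(1,47\,47\cdots)$.
This is clear if some $u_n$ is strictly positive, so suppose that none is.
Then all digits of $\omega$ are non-positive.
Call step $n$ \emph{bad} if the $n$th digit is $47$ and $u_{n-1}(1)>0$.
Every other step at least doubles the norm.

If step $n$ is bad, then $u_{n-1}(0)=u_{n-1}(2)=0$, because rows $0$ and $2$ of $A_{47}$ are strictly positive.
The only row which is positive in column $1$ and vanishes in columns $0$ and $2$ is row $1$ of $A_{47}$.
Hence, if $n\ge2$, step $n-1$ is bad as well.
The bad steps therefore form an initial segment, which is finite unless the coding is the excluded one.

The excluded coding represents the point $2$, which also has the coding $(2,00\cdots)$.
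By Theorem~\ref{t:pad}, $f_\mu=\sigma^*$ is concave.
On the other hand, $\norm{e_1A_{47}^n}=2^{-n}$, while $\norm{A_w}\ge1$ for all $w$.
So for $q\le-6$ we have $\Lambda_\mu(q)\ge2^{-q}>48\ge\Lambda(q)$, and the formalism fails.
\end{proof}

\subsection{Prescribing both spectra}
\begin{proof}[Proof of Theorem~\ref{t:B}]
Clearly (ii) implies (iii).

Assume (iii).
The inequality $f_{\mu_n}\le\tau_{\mu_n}^*$ gives $f\le g$ in the limit.
Let $\alpha\le\alpha_0$ with $g(\alpha)\ge0$, and choose $(\alpha_n,d_n)\in\Gamma(\tau_{\mu_n}^*)$ tending to $(\alpha,g(\alpha))$.
The function $\tau_{\mu_n}^*$ attains its maximum at $\tau_{\mu_n}'(0+)$, so \eqref{e:FL} gives
\[
\bigl(\min\{\alpha_n,\tau_{\mu_n}'(0+)\},\,d_n\bigr)\in\Gamma(f_{\mu_n}).
\]
Passing to a subsequence, we find $\alpha'\le\alpha$ with $g(\alpha)\le f(\alpha')\le g(\alpha')$.
But $g$ is strictly increasing on its domain up to $\alpha_0$.
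So $\alpha'=\alpha$ and $f(\alpha)=g(\alpha)$, which proves (i).

Now assume (i), and fix $\delta>0$.
Choose $\alpha_1$ with $g(\alpha_1)=\alpha_1$, and note that $\alpha_1\le1\le\alpha_0$.
If $f$ is concave, put $\Gamma_0=\Gamma(f)$.
Otherwise put $\Gamma_0=\Gamma(g)\cap\{\alpha\le\alpha_0\}$.
In either case $\Gamma_0$ is a convex subset of $\Gamma(f)$.
Choose finite $\delta$-dense subsets
\[
F\subseteq\Gamma_0,\qquad F'\subseteq\Gamma(g)\cap\{\alpha\ge\alpha_0\},\qquad F''\subseteq\Gamma(f)\cap\{\alpha\ge\alpha_0\},
\]
with $(\alpha_0,1),(\alpha_1,\alpha_1)\in F$.
If $f$ is concave, take $F''=\emptyset$ instead.

For a finite set $H$ of such points, write $\ell_H(q)=\min_{(\alpha,d)\in H}(\alpha q-d)$.
Then $\ell_H\in\mathcal C$, and $\Gamma(\ell_H^*)$ is the convex hull of $H$ and its projection to the horizontal axis.

We apply Section~\ref{ss:hid} with $m=1$ and $p=\#F''$, so that $L=p+3$.
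Put
\[
\kappa=\frac1{12L(\#F+\#F'+\#F'')}.
\]
Let $N$ be a large multiple of $3$.
For each point $(\alpha,d)$ under consideration, put $k(d)=\lceil\kappa N^d\rceil$, and choose a rational $s(\alpha)\in[\frac12N^{\alpha_0-\alpha},N^{\alpha_0-\alpha}]$.
The data are as follows:
\begin{itemize}
\item each $(\alpha,d)\in F$ contributes $k(d)$ copies of the positive matrix $s(\alpha)J$;
\item each $(\alpha,d)\in F'$ contributes $k(d)$ matrices $Q_b=(s(\alpha))$;
\item each $(\alpha,d)\in F''$ contributes a visible state $j$ with $s_j=s(\alpha)$ and $k_j=k(d)$.
\end{itemize}
The list has at most $N/(12L)+O(1)$ matrices, so Lemma~\ref{l:real} applies for large $N$.
In what follows, implied constants do not depend on $N$ or $q$.

All points of $F$ satisfy $d\le\alpha$, with equality at $(\alpha_1,\alpha_1)$.
Since $\alpha_0\ge1$,
\[
Z\asymp N+\sum_{(\alpha,d)\in F}N^{d+\alpha_0-\alpha}\asymp N^{\alpha_0}.
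\]
The quantity $\norm{A_w}/L$ lies between the product of the smallest column sums of the factors and the product of the largest.
By Lemma~\ref{l:real}(iii), for all $q\in\R$,
\[
\max_Fk(d)(Ls(\alpha))^q\le\Lambda(q)\le N(2L)^{|q|}+2L\sum_Fk(d)(Ls(\alpha))^q.
\]
Since $(\alpha_0,1)\in F$, the first term on the right is at most $C^{1+|q|}$ times the left side, for a constant $C$.
Consequently
\[
\sigma(q)=\ell_F(q)+O\Bigl(\frac{1+|q|}{\log N}\Bigr).
\]
For $q<0$ we have $\Lambda_Q(q)=\sum_{F'}k(d)s(\alpha)^q$, and so \eqref{e:hid1} gives
\[
\tau_\mu(q)=\ell_{F\cup F'\cup F''}(q)+O\Bigl(\frac{1+|q|}{\log N}\Bigr).
\]
This also holds for $q\ge0$.
Indeed, there $\tau_\mu=\sigma$, and every point of $F'\cup F''$ satisfies $\alpha q-d\ge\alpha_0q-1\ge\ell_F(q)$.

Let $N\to\infty$.
By \eqref{e:conv} and \eqref{e:hid2},
\[
\Gamma(\tau_\mu^*)\to\Gamma(\ell_{F\cup F'\cup F''}^*),\qquad
\Gamma(f_\mu)\to\Gamma(\ell_F^*)\cup\bigcup_{(\alpha,d)\in F''}\{\alpha\}\times[0,d].
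\]
These limits are $\delta$-dense subsets of $\Gamma(g)$ and $\Gamma(f)$, respectively.
As $\delta$ was arbitrary, (ii) follows.
If $f$ is concave, then $p=0$, and $f_\mu=\sigma^*$ is concave.
\end{proof}

\subsection{Undecidability}
An instance of \emph{Post's correspondence problem} with seven pairs consists of words $u_1,v_1,\dots,u_7,v_7$ over the alphabet $\{1,2\}$.
A \emph{solution} is a non-empty word $w=b_1\cdots b_n$ over $\{1,\dots,7\}$ such that $u_{b_1}\cdots u_{b_n}=v_{b_1}\cdots v_{b_n}$.
Matiyasevich and S\'enizergues \cite{MS} proved that the existence of a solution is undecidable.
The solvable instances can be enumerated, so the unsolvable ones cannot.

The next lemma combines three classical devices: Paterson's matrix encoding of pairs of words \cite{Pat}, Turakainen's passage to stochastic matrices \cite{Tur}, and the rank one restart used by Blondel and Tsitsiklis \cite{BT} for the joint spectral radius.
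We need a version for lower bounds, so we include the proof.

\begin{lemma}\label{l:pcp}
From an instance with seven pairs one can compute rational $12\times12$ matrices $Q_1,\dots,Q_8$, with entries in $(0,1]$, such that:
\begin{enumerate}
\item if there is no solution, then $\norm{e_iQ_w}\ge1/2$ for all $i$ and $w$;
\item if there is a solution, then there are a non-empty word $z$ and $\theta\in(0,1)$ with $\norm{e_iQ_z^n}\asymp\theta^n$ for all $i$ and all $n\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $[u]$ be the integer with decimal expansion $u$, with value $0$ for the empty word.
For $1\le b\le7$ put
\[
P_b=\begin{pmatrix}10^{|u_b|}&0&0\\0&10^{|v_b|}&0\\ {[u_b]}&[v_b]&1\end{pmatrix},
\qquad\xi=(0,0,1),\qquad\zeta=(1,-1,0)^T.
\]
Then $\xi P_w\zeta=[u_{b_1}\cdots u_{b_n}]-[v_{b_1}\cdots v_{b_n}]$.
Define $11\times11$ matrices $H_b=(P_b\otimes P_b)\oplus(1)\oplus(0)$.
Let $x$ be the row vector $(\xi\otimes\xi,-1,1)$, and let $y$ be the column vector $(\zeta\otimes\zeta,1,1)$.
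The integer $h(w)=xH_wy$ equals $(\xi P_w\zeta)^2-1$ for non-empty $w$, and equals $0$ for the empty word.
So $h(w)=-1$ if $w$ is a solution, and $h(w)\ge0$ otherwise.

Let $\Pi=J/12$ in dimension $12$.
Choose a rational $12\times11$ matrix $U$ and a rational $11\times12$ matrix $V$ with $VU=I$ and $UV=I-\Pi$.
Then $\Pi U=0$ and $V\Pi=0$.
For a rational $\eta\in(0,1)$, set
\[
Q_b=\Pi+\eta UH_bV\quad(b\le7),\qquad s=\tfrac1{12}\one+\eta xV,\qquad t=\one^T+\eta Uy,\qquad Q_8=ts.
\]
We can compute $\eta$ so small that all entries of $Q_1,\dots,Q_8$ lie in $(0,1]$ and all entries of $t$ are at least $1/2$.
The matrices $Q_1,\dots,Q_7$ have row sums $1$, and $s\one^T=1$.
For every word $w$ over $\{1,\dots,7\}$,
\[
Q_w=\Pi+\eta^{|w|}UH_wV,\qquad sQ_wt=1+\eta^{|w|+2}h(w).
\]

If $w$ does not contain the letter $8$, then $\norm{e_iQ_w}=1$.
Otherwise write $w=w_08w_18\cdots8w_l$, where no $w_j$ contains $8$.
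Then
\[
\norm{e_iQ_w}=(e_iQ_{w_0}t)\prod_{j=1}^{l-1}\bigl(1+\eta^{|w_j|+2}h(w_j)\bigr).
\]
The first factor is an average of entries of $t$, which gives (i).
If $w$ is a solution, then (ii) holds with $z=8w$ and $\theta=1-\eta^{|w|+2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:C}]
Given an instance, take $Q_1,\dots,Q_8$ from Lemma~\ref{l:pcp}.
Apply Lemma~\ref{l:real}, with $L=13$ and $N=780$, to the eight matrices
\[
G_b=\begin{pmatrix}1&\one\\0&Q_b\end{pmatrix}.
\]
The positions of their zero entries do not depend on the instance.
So the IFS is fixed, and the probabilities are rational numbers computable from the instance.
No transition matrix has a zero row, so $K=[0,13]$.
All column sums of all transition matrices are at least $1$.

Suppose that there is no solution.
A run of digits assigned to the $G_b$ multiplies the norm of a non-negative vector by at least $1/2$, and a filler multiplies it by at least $2$.
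Hence $\norm{e_iA_w}\ge1/2$ whenever $w$ has no positive digit.
Immediately after the first positive digit, the vector is therefore at least $c\one$, for a fixed $c>0$.
This has two consequences.
First, all the norms $\norm{e_iA_w}$ are bounded below, so $f_\mu=\sigma^*$ by Theorem~\ref{t:pad}.
Second, splitting words at their first positive digit gives $\Lambda_\mu(q)\le\max\{B,\Lambda(q)\}=\Lambda(q)$ for $q<0$.
Thus the formalism holds, and $f_\mu$ is concave.

Suppose that there is a solution.
Since $\norm{A_w}\ge1$, we have $\sigma(q)\ge q\alpha_+-1$ for $q<0$.
So $\sigma^*=-\infty$ on $(\alpha_+,\infty)$.
By Theorem~\ref{t:pad} and \eqref{e:X},
\[
f_\mu(\alpha_+)\ge\log_N(B+1),\qquad f_\mu(\alpha)\le\log_NB\quad\text{for all }\alpha>\alpha_+.
\]
Consider the point whose coding starts in a state $i\ge1$ and repeats the digits corresponding to $z$.
By \eqref{e:ball} and \eqref{e:cell}, its local dimension is
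\[
\alpha'=\alpha_++|z|^{-1}\log_N(1/\theta)>\alpha_+.
\]
Thus $f_\mu(\alpha')\ge0$.
If $f_\mu$ were concave, comparison with its chord over $[\alpha_+,\alpha']$ would give $\liminf_{\alpha\downarrow\alpha_+}f_\mu(\alpha)\ge f_\mu(\alpha_+)$, which is false.
So $f_\mu$ is not concave, and the formalism fails.
This proves the assertions about the first IFS.

For the second IFS, use the same $Q_1,\dots,Q_8$ in Section~\ref{ss:hid}, with $p=0$ and no positive matrices.
Here $L=14$ and the list has nine matrices, so we may take $N=924$.
Again the IFS does not depend on the instance.
By Theorem~\ref{t:hid}, $f_\mu=\sigma^*$ is concave for every instance, and the formalism holds if and only if $\Lambda_Q(q)\le\Lambda(q)$ for all $q<0$.

All column sums are at least $1$, so $B<\Lambda(q)\le N$ for $q<0$.
If there is no solution, then $\Lambda_Q(q)\le8\le B$, and the formalism holds.
If there is a solution, then $\Lambda_Q(q)\ge\theta^{q/|z|}$.
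This exceeds $N$ for all sufficiently negative $q$, and the formalism fails.
\end{proof}

\end{document}
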